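\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\tmf}{\mathit{tmf}}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{Thom Spectra over $T(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Hopkins conjectured that $\BPn{n-1}$ is the Thom spectrum of
a map $\Omega^{2}S^{2p^{n}+1}\to BGL_{1}T(n)$.  For every prime $p$
and every $n\geq 3$, no such Thom spectrum has the mod $p$ cohomology
of $\BPn{n-1}$.  The related description of $\tmf$ as a Thom spectrum
proposed by Devalapurkar is also impossible.
\end{abstract}

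\maketitle

\section{Introduction}

A presentation of a spectrum as a Thom spectrum turns questions about
maps out of it into questions about the cohomology of a space.  This
is useful well beyond cobordism theory.  Mahowald \cite{Mah} (for
$p=2$) and Hopkins (for $p$ odd, see \cite[3.3]{MRS}) showed that the
Eilenberg--Mac\,Lane spectrum $H\bF_{p}$ is the Thom spectrum of a
$p$-complete spherical fibration over $\Omega^{2}S^{3}$.  Their theorem
gives short proofs of Thom's splitting of $MO$ and of B\"okstedt's
calculation of $THH(\bF_{p})$.  Since $H\bF_{p}=\BPn{-1}$ is the first
of the truncated Brown--Peterson spectra, one would like a version of
it at every chromatic height.

Over the sphere spectrum, the known results at positive height are
negative.  Mahowald and Rudyak showed that $ko$ and $ku$ are not Thom
spectra of spherical fibrations (see \cite{Rud}, and \cite{AHL} for
another approach in the case of triple loop maps).  Chatham \cite{Cha}
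treated $\tmf$ under a multiplicativity hypothesis, and Angelini-Knoll
and Chaminadour \cite[\S5]{AC} treated $\BPn{n}$ for double loop maps
at the prime $2$.  None of these results applies when the fibers are
allowed to be free modules of rank one over a larger ring spectrum.

The natural candidates for the larger ring spectrum are Ravenel's
spectra $T(n)$ \cite[\S6.5]{Green}, which filter the unit map of $BP$
and are $E_{1}$ ring spectra by work of Beardsley and Lawson
\cite{BL}.  The following statement is recorded as Conjecture~1.1.3 in
\cite{Dev}.

\begin{conj}[Hahn--Hopkins]
Some form of $\BPn{n-1}$ is the Thom spectrum of a map
$\Omega^{2}S^{2p^{n}+1}\to BGL_{1}T(n)$ that detects $v_{n}$ on the
bottom cell.
\end{conj}

The case $n=0$ is the theorem of Hopkins and Mahowald, and the case
$n=1$ is also known \cite[\S1.1]{Dev}.  Devalapurkar
\cite[Corollary~B]{Dev} deduced the general case from two other
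conjectures, and \cite[\S5]{AC} mentions it as a possibility that
remains open.  We disprove it.

\begin{thm}\label{thmHH}
Let $p$ be any prime, let $n\geq 3$, and give $T(n)$ any $E_{1}$ ring
structure.  Then no map $\Omega^{2}S^{2p^{n}+1}\to BGL_{1}T(n)$ has a
Thom spectrum with the cohomology of $\BPn{n-1}$.
\end{thm}

Here and below, ``cohomology'' in such a statement means mod $p$
cohomology as a module over the Steenrod algebra.  The theorem
therefore covers all forms of $\BPn{n-1}$, and $T(n)$ may be either
$p$-local or $p$-complete.  The map is not assumed to respect any
multiplication.  Our argument does not decide the one remaining case,
$n=2$.

Devalapurkar's program for splitting the orientation $MString\to\tmf$
rests on a variant of the conjecture.  In this variant the base is the
fiber of a map of Cohen--Moore--Neisendorfer type, and $\tmf$ is to be
a Thom spectrum over a certain $E_{1}$ ring spectrum $B$ with
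$H_{*}B=\bF_{2}[\bar\xi_{1}^{8},\bar\xi_{2}^{4}]$.  Theorem~A of
\cite{Dev} obtains these descriptions conditionally.  They too fail
from height two on.

\begin{thm}\label{thmtmf}
Let $h\geq 2$ and let $X$ be the homotopy fiber of any $p$-local map
$\Omega^{2}S^{2p^{h+1}+1}\to S^{2p^{h+1}-1}$.
\begin{enumerate}
\item No map $X\to BGL_{1}T(h)$ has a Thom spectrum with the
cohomology of $\BPn{h}$.
\item For $p=h=2$, no map $X\to BGL_{1}B$ has a Thom spectrum with the
cohomology of $\tmf$.
\end{enumerate}
\end{thm}

The obstruction is that the Morava stabilizer group is not commutative.
Let $K$ be $2$-periodic Morava $K$-theory of height $h$ with
$\pi_{0}K=\bF_{p^{h}}$, where $h=n-1$ in the case of
Theorem~\ref{thmHH}.  Let $\Gamma$ be the group of ring spectrum
automorphisms of $K$ that induce the identity on $\pi_{*}K$.  For a
Thom spectrum $M$ over a space $Y$, the Thom diagonal
\[
M\to M\wedge Y_{+}
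\]
makes $K^{*}M$ a module over $K^{*}Y$, compatibly with the actions of
$\Gamma$.  For the spaces in question, the action on the base is almost
trivial.

\begin{thm}\label{thmTriv}
For $h\geq 1$ and $r\geq 2$, a subgroup of finite index in $\Gamma$
acts trivially on $K^{*}(\Omega^{2}S^{2r+1})$.
\end{thm}

Suppose for a moment that there were a Thom isomorphism, so that
$K^{*}M$ was free of rank one over $K^{*}Y$, and that $p$ is odd.  The
subgroup in Theorem~\ref{thmTriv} would act on $K^{*}M$ through the
abelian group of units of $K^{0}Y$.  This cannot happen for
$M=\BPn{h}$ and $h\geq 2$.

There is no such Thom isomorphism, since the fibers of $M$ are much
larger than spheres.  Our way around this resembles the method of Chadwick
and Mandell \cite{CM}.  They study $E_{n}$ ring maps out of a Thom
spectrum by means of the Thom diagonal.  When the target does not
support a Thom isomorphism, they apply one to each layer of its
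Postnikov tower and use evenness to reassemble the layers.  We use the
Atiyah--Hirzebruch spectral sequence for maps of spectra $M\to K$.  The first $k$-invariant of $K$
cancels all but a finite part of the cohomology of the fiber, and what
remains is the following weak form of the Thom isomorphism.

\begin{thm}\label{thmFG}
Let $h\geq 1$ and let $Y=\Omega^{2}S^{2p^{h+1}+1}$.  Let $M$ be the Thom
spectrum of a map $X\to BGL_{1}R$ of one of the following kinds:
\begin{enumerate}
\item $X=Y$, $R=T(h+1)$, and $M$ has the cohomology of $\BPn{h}$.
\item $X$ is the fiber of a $p$-local map $Y\to S^{2p^{h+1}-1}$,
$R=T(h)$, and $M$ has the cohomology of $\BPn{h}$.
\item $p=h=2$, $X$ is as in \textup{(2)}, $R=B$, and $M$ has the
cohomology of $\tmf$.
\end{enumerate}
Then $K^{*}M$ is a finitely generated $K^{*}Y$-module.
\end{thm}

The endomorphisms of a finitely generated $K^{*}Y$-module need not
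commute, but they do satisfy a polynomial identity.  In
Section~\ref{secMain} we show that for $h\geq 2$, the operators on
$K^{*}\BPn{h}$ coming from a subgroup of finite index in $\Gamma$ satisfy
none.  At height one the stabilizer group is abelian, and this is why
the case $n=2$ of the conjecture escapes.

\subsection*{Conventions}
We fix a prime $p$ and write $H$ for $H\bF_{p}$; ordinary homology and
cohomology have coefficients in $\bF_{p}$.  We use only $H$ and $K$ to
study spaces, so we do not distinguish a space from its
$p$-localization.  A spectrum has \emph{finite type} if it is connective
and its homology is finite in each degree.  For an $E_{1}$ ring spectrum
$R$, the Thom spectrum of a map $X\to BGL_{1}R$ is the homotopy colimit
of the associated diagram of left $R$-modules \cite{ABGHR}.  The Thom
diagonal is then a map of left $R$-modules.

\section{Morava $K$-Theory and Double Loop Spaces}\label{secBack}

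This section collects the facts that we use later.  None of them is
new.  Three of them are needed in a form that is uniform in the prime,
and we derive these in Section~\ref{secProofs}.

Fix $h\geq 1$ and put $\bF=\bF_{p^{h}}$.  Let $G$ be the group of strict
automorphisms of the height $h$ Honda formal group law over $\bF$.  It
is an open subgroup of the units of a central division algebra $D$ of
dimension $h^{2}$ over $\bQ_{p}$ \cite[\S A2.2]{Green}.  Let $E$ be the
associated Lubin--Tate spectrum, an $E_{\infty}$ ring spectrum on which
$G$ acts \cite{GH}, and let $\fm$ be the maximal ideal of $\pi_{0}E$.
For a regular sequence $u_{0},\dotsc,u_{h-1}$ generating $\fm$, we set
\[
K=E/u_{0}\wedge_{E}\dotsb\wedge_{E}E/u_{h-1},
\qquad \pi_{*}K=\bF[u^{\pm 1}].
\]
Then $K$ is a monoid in the homotopy category of $E$-modules, and we
give it its usual product \cite{Wur,Str}.  This product is commutative
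for $p$ odd.  For $p=2$ it satisfies
\begin{equation}\label{eqcomm}
ab+ba=v\,\delta(a)\,\delta(b),
\end{equation}
where $v\in\pi_{*}K$ and $\delta$ is a $\pi_{*}K$-linear derivation with
$\delta^{2}=0$.

\begin{prop}\label{propPI}
For any space $Y$, the ring $K^{*}Y=\bigoplus_{d}K^{d}Y$ satisfies the
identity $[[a,b],c]=0$, where $[a,b]=ab-ba$.
\end{prop}

Choose a coordinate $t\in K^{0}(\mathbb{C}P^{\infty})$ giving the Honda
law.  An element $\gamma\in\Gamma$ takes $t$ to a power series
$g(t)\in G$, and $\rho(\gamma)=g^{-1}$ defines a homomorphism
$\rho\colon\Gamma\to G$.

\begin{prop}\label{propIndex}
The image of $\rho$ has finite index in $G$.
\end{prop}

\begin{prop}\label{propMU}
Write $K_{0}MU=\bF[b_{1},b_{2},\dotsc]$ and
$b(t)=t+\sum_{i\geq 1} b_{i}t^{i+1}$.  Then $\gamma\in\Gamma$ acts on
$K_{0}MU$ by the ring automorphism that takes the coefficients of $b$ to
those of $b\circ\rho(\gamma)$.  It acts on
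$K^{0}MU=\operatorname{Hom}_{\bF}(K_{0}MU,\bF)$ by the contragredient.
\end{prop}

Let $Q=Q_{h}$ be the Milnor primitive of degree $2p^{h}-1$.  We write
$\cH_{*}Z$ and $\cH^{*}Z$ for the homology of $H_{*}Z$ and $H^{*}Z$ with
respect to $Q$.  As a spectrum, $K$ is a finite wedge of even
suspensions of $K(h)$, whose first $k$-invariant is $Q$ \cite{Yag}.  The
Atiyah--Hirzebruch spectral sequence therefore takes the following form.

\begin{prop}\label{propAHSS}
For $Z$ of finite type, the Postnikov tower of $K$ gives a complete
Hausdorff filtration on each $K^{d}Z$ and a spectral sequence converging
strongly to $K^{*}Z$, with
\[
E_{2}=E_{2p^{h}-1}=H^{*}Z\otimes K^{*},\qquad
E_{2p^{h}}=\cH^{*}Z\otimes K^{*}.
\]
The spectral sequence is compatible with products and $\Gamma$ preserves
the filtration.  If $\cH^{*}Z$ is concentrated in even degrees, then
$E_{2p^{h}}=E_{\infty}$.
\end{prop}

In the dual Steenrod algebra $H_{*}H$, we write $\zeta_{i}$ and
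$\tau_{j}$ for the conjugates of the Milnor generators, of degrees
$2p^{i}-2$ and $2p^{j}-1$.  For $p=2$ this means
$\zeta_{i}=\bar\xi_{i}^{2}$ and $\tau_{j}=\bar\xi_{j+1}$.  At every
prime, $\Lambda(\dotsb)$ denotes the span of the square-free monomials
in the listed elements.  The operation $Q$ is a derivation of $H_{*}H$,
and up to sign
\begin{equation}\label{eqQA}
Q\zeta_{i}=0,\qquad Q\tau_{j}=\zeta_{j-h}^{p^{h}}\quad(j>h).
\end{equation}
The spectra in the introduction have cyclic cohomology, and a generator
of $H^{0}$ embeds their homology in $H_{*}H$ as follows
\cite{Green,Dev,Mat}:
\begin{equation}\label{eqhom}
\begin{aligned}
H_{*}T(n)&=\bF_{p}[\zeta_{1},\dotsc,\zeta_{n}],\\
H_{*}\BPn{h}&=\bF_{p}[\zeta_{1},\zeta_{2},\dotsc]\otimes
  \Lambda(\tau_{h+1},\tau_{h+2},\dotsc),\\
H_{*}B&=\bF_{2}[\zeta_{1}^{4},\zeta_{2}^{2}],\\
H_{*}\tmf&=\bF_{2}[\zeta_{1}^{4},\zeta_{2}^{2},\zeta_{3},\zeta_{4},\dotsc]
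  \otimes\Lambda(\tau_{3},\tau_{4},\dotsc).
\end{aligned}
\end{equation}
The image depends only on the cohomology as a module over the Steenrod
algebra.

For double loop spaces of spheres we need F.~Cohen's calculation
\cite[Ch.~III]{CLM} (see \cite{Yam} for the action of $Q$) and Snaith's
stable splitting \cite{Sna}.

\begin{thm}\label{thmLoop}
Let $r\geq 2$ and let $Y=\Omega^{2}S^{2r+1}$.
\begin{enumerate}
\item There are primitive classes $x_{j}$ of degree $2rp^{j}-1$ and
$y_{j}$ of degree $2rp^{j}-2$, with $y_{j}=x_{j-1}^{2}$ when $p=2$, such
that
\[
H_{*}Y=\Lambda(x_{0},x_{1},\dotsc)\otimes\bF_{p}[y_{1},y_{2},\dotsc].
\]
\item $Qy_{j}=0$ for all $j$, $Qx_{j}=0$ for $j\leq h$, and
$Qx_{j}=\pm y_{j-h}^{p^{h}}$ for $j>h$.
\item Give $x_{j}$ and $y_{j}$ weight $p^{j}$.  For each $k\geq 1$ there
is a finite complex $D_{k}$ with cells in dimensions from $(2r-1)k$ to
$2rk-1$ and a stable map $Y\to D_{k}$ that takes the span of the
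monomials of weight $k$ isomorphically to the homology of $D_{k}$.
\end{enumerate}
\end{thm}

The last fact is from ring theory.  Recall that an $\bF_{p}$-algebra that
satisfies a non-zero polynomial identity also satisfies, by
linearization, one of the form
\begin{equation}\label{eqident}
\sum_{\pi\in\Sigma_{d}}a_{\pi}\,z_{\pi(1)}\dotsb z_{\pi(d)}=0,
\qquad a_{\pi}\in\bF_{p},\quad a_{\mathrm{id}}=1.
\end{equation}

\begin{thm}[Procesi--Small \cite{PS}]\label{thmPS}
If an $\bF_{p}$-algebra satisfies a polynomial identity, then so does
the endomorphism algebra of any finitely generated module over it.
\end{thm}

\section{Proof of Theorem~\ref{thmTriv}}\label{secTriv}

Let $Y=\Omega^{2}S^{2r+1}$ with $r\geq 2$.  Yamaguchi \cite{Yam}
computed the Morava $K$-theory of $Y$, including the collapse of the
spectral sequence in Lemma~\ref{lemShort} below.  We need the additional
observation that the algebra generators of $K^{*}Y$ live within a bounded
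distance of the top cells of the complexes $D_{k}$, and we give an
argument that yields both facts.

\begin{lem}\label{lemMarg}
The algebra $\cH^{*}Y$ is the tensor product of an exterior algebra on
classes $e_{0},\dotsc,e_{h}$ and of algebras $\bF_{p}[s]/(s^{p})$.  The
generators are dual to the classes
\begin{equation}\label{eqprim}
x_{j}\quad(0\leq j\leq h),\qquad
y_{j}^{p^{i}}\quad(j\geq 1,\ 0\leq i<h),
\end{equation}
which have distinct degrees.  The finitely presented graded
$\cH^{*}Y$-modules are closed under kernels, cokernels, and extensions.
\end{lem}

\begin{proof}
By Theorem~\ref{thmLoop}, the complex $H_{*}Y$ is the tensor product of
$\Lambda(x_{0},\dotsc,x_{h})$ with the Koszul complex of the regular
sequence $y_{1}^{p^{h}},y_{2}^{p^{h}},\dotsc$.  Hence
\[
\cH_{*}Y=\Lambda(x_{0},\dotsc,x_{h})\otimes
\bigotimes_{j\geq 1}\bF_{p}[y_{j}]/(y_{j}^{p^{h}}).
\]
The classes~\eqref{eqprim} are primitive.  Writing exponents in base
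$p$, we see that as a coalgebra this is the tensor product of the
coalgebras spanned by $1,x_{j}$ and those spanned by
$1,z,\dotsc,z^{p-1}$ for $z=y_{j}^{p^{i}}$.  Dualizing gives the algebra
structure.  The $x_{j}$ have distinct odd degrees.  The degree
$2rp^{i+j}-2p^{i}$ of $y_{j}^{p^{i}}$ lies strictly between
$2rp^{i+j-1}$ and $2rp^{i+j}$, so it determines $i+j$ and then $i$.

Finally, $\cH^{*}Y$ is an increasing union of finite subalgebras over
each of which it is free.  A map of finitely generated free modules is
extended from one of these subalgebras, and so is its kernel.  Thus
$\cH^{*}Y$ is coherent, which gives the last statement.
\end{proof}

Call a class in $K^{d}Y$ \emph{short} if it is pulled back along a
stable map from $Y$ to a finite complex with cells in dimensions from
$d$ to $d+2p^{h}-2$.

\begin{lem}\label{lemShort}
The spectral sequence of Proposition~\ref{propAHSS} for $Y$ has
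$E_{2p^{h}}=E_{\infty}$.  The $K^{*}$-subalgebra of $K^{*}Y$ generated
by the short classes is dense in each degree.
\end{lem}

\begin{proof}
Let $z$ be one of the classes~\eqref{eqprim}, of degree $d$ and weight
$k$.  Then $d=2rk-1$ or $d=2rk-2p^{i}$ with $i<h$.  The quotient $D'$ of
$D_{k}$ by its $(d-1)$-skeleton therefore has cells in dimensions from
$d$ to at most $d+2p^{h}-2$.  By Theorem~\ref{thmLoop}(3), the image of
$z$ in $H_{d}D'$ is non-zero; choose $\sigma\in H^{d}D'$ taking the
value $1$ on it.

The spectral sequence for $D'$ has no differentials, because the
shortest possible one has length $2p^{h}-1$.  So $\sigma$ is the leading
term of a class in $K^{d}D'$.  Pulling back to $Y$, we get a short class
and a permanent cycle representing it, whose class in $\cH^{d}Y$ takes
the value $1$ on $z$.  By Lemma~\ref{lemMarg}, these classes generate
$\cH^{*}Y$ as $z$ varies.  Thus $E_{2p^{h}}$ is generated as a
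$K^{*}$-algebra by permanent cycles that represent short classes.  Both
statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTriv}]
The connective cover of $K$ has finite homotopy groups, so it has a cell
structure with finite skeleta.  Let $W$ be its $(2p^{h}-2)$-skeleton and
let $w\in K^{0}W$ be the canonical class.  The group $K^{0}W$ is finite,
and so the stabilizer $\Gamma_{0}$ of $w$ has finite index in $\Gamma$.

If $D'$ has cells in dimensions from $d$ to $d+2p^{h}-2$, then any map
$\Sigma^{-d}D'\to K$ lifts to the connective cover and, by cellular
approximation, factors through $w$.  Hence $\Gamma_{0}$ fixes every
short class.  It acts on $K^{*}Y$ by continuous $K^{*}$-algebra
automorphisms, so it acts trivially by Lemma~\ref{lemShort}.
\end{proof}

\section{Proof of Theorem~\ref{thmFG}}\label{secFG}

We treat the three cases of Theorem~\ref{thmFG} together.  Let $R$ be a
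connective $E_{1}$ ring spectrum with $H_{0}R=\bF_{p}$, so that there is
a map of $E_{1}$ ring spectra $R\to H$.  Let $X$ be a simply connected
space and let $M$ be the Thom spectrum of a map $X\to BGL_{1}R$.  The
composite map to $BGL_{1}H=K(\bF_{p}^{\times},1)$ is null.  We therefore
have a Thom class $U\colon M\to H$, which is a map of $R$-modules, and
the Thom diagonal and $U$ induce an equivalence
\begin{equation}\label{eqthom}
H\wedge_{R}M\simeq H\wedge X_{+}.
\end{equation}
We assume throughout this section that $R\to H$ and $U$ are injective on
homology, with images
\begin{equation}\label{eqhyp}
\begin{aligned}
H_{*}R&=\bF_{p}[\zeta_{1}^{a_{1}},\dotsc,\zeta_{n}^{a_{n}}],\\
H_{*}M&=H_{*}R\otimes\bF_{p}[\zeta_{n+1},\zeta_{n+2},\dotsc]\otimes
\Lambda(\tau_{h+1},\tau_{h+2},\dotsc)
\end{aligned}
\end{equation}
for some $n$ and some divisors $a_{i}$ of $p^{h}$.  By~\eqref{eqhom},
this holds in each case of Theorem~\ref{thmFG}, with $n=h+1$ in case~(1)
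and $n=h$ in cases~(2) and~(3).  Since $U$ is a map of $R$-modules, the
action of $H_{*}R$ on $H_{*}M$ is multiplication in $H_{*}H$.  This is
the reason that the choice of $E_{1}$ structure on $R$ plays no role.

\begin{thm}\label{thmGenFG}
Assume~\eqref{eqhyp}.  Let $Y=\Omega^{2}S^{2r+1}$ with $r\geq 2$, and let
$X\to Y$ be a map that makes $\cH^{*}X$ a finitely presented
$\cH^{*}Y$-module.  Then $K^{*}M$ is a finitely generated
$K^{*}Y$-module.
\end{thm}

We begin with the Thom isomorphism for the layers of the Postnikov tower
of $K$.  The Thom diagonal defines cap products of $H^{*}X$ on $H_{*}M$.
These commute with the action of $H_{*}R$, because the Thom diagonal is
a map of $R$-modules.  The operation $Q$ also commutes with the action
of $H_{*}R$, because $Q$ vanishes on $H_{*}R$.

\begin{prop}\label{propThom}
Cap product with $U$ induces an isomorphism
\[
\bF_{p}\otimes_{H_{*}R}H_{*}M\cong H_{*}X
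\]
that commutes with $Q$ and with cap products by $H^{*}X$.
\end{prop}

\begin{proof}
We have $H\wedge_{R}M=H\wedge_{H\wedge R}(H\wedge M)$, and $H_{*}M$ is
free over $H_{*}R$.  The K\"unneth spectral sequence
and~\eqref{eqthom} give the isomorphism.  It commutes with cap products
since the Thom diagonal is coassociative.  By~\eqref{eqhyp}, $M$ has no
homology in degree $2p^{h}-1$, so $QU=0$ and the isomorphism commutes
with $Q$.
\end{proof}

Although $H_{*}R$ is infinite, only a finite quotient of it matters for
$Q$-homology.  Let
\[
C=H_{*}R/(\zeta_{1}^{p^{h}},\dotsc,\zeta_{n}^{p^{h}}),\qquad
P=\bigotimes_{i>n}\bF_{p}[\zeta_{i}]/(\zeta_{i}^{p^{h}}).
\]

\begin{lem}\label{lemFinite}
We have $\cH_{*}M=C\otimes P$, which is concentrated in even degrees.
Under the hypotheses of Theorem~\ref{thmGenFG}, $\cH^{*}M$ is a finitely
generated $\cH^{*}Y$-module.
\end{lem}

\begin{proof}
By~\eqref{eqQA} and~\eqref{eqhyp}, $H_{*}M$ is the Koszul complex of the
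regular sequence $\zeta_{1}^{p^{h}},\zeta_{2}^{p^{h}},\dotsc$ in
$H_{*}R\otimes\bF_{p}[\zeta_{n+1},\dotsc]$.  This gives the first
statement.  In the quotient complex $N=C\otimes_{H_{*}R}H_{*}M$, the
classes $\tau_{h+1},\dotsc,\tau_{h+n}$ become cycles, and the
$Q$-homology of $N$ is
\[
C\otimes P\otimes\Lambda(\tau_{h+1},\dotsc,\tau_{h+n}).
\]
In particular $H_{*}M\to N$ is injective on $Q$-homology.  The dual
$N^{\vee}$ is a differential $H^{*}X$-submodule of $H^{*}M$, and its
inclusion is surjective on $Q$-homology.

The algebra $C$ is finite.  Choose a finite chain of graded ideals from
$0$ to $C$ with one-dimensional quotients.  Since $N$ is free over $C$,
the chain induces a finite filtration of $N$ whose quotients are shifts
of $\bF_{p}\otimes_{H_{*}R}H_{*}M$.  The filtration is preserved by $Q$
and by cap products.  By Proposition~\ref{propThom}, $N^{\vee}$ then has
a finite filtration by differential $H^{*}X$-modules whose quotients are
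shifts of $H^{*}X$.  The long exact sequences of this filtration and the
last part of Lemma~\ref{lemMarg} show that the $Q$-homology of
$N^{\vee}$ is finitely presented over $\cH^{*}Y$.  Its quotient
$\cH^{*}M$ is therefore finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGenFG}]
Since $\cH^{*}M$ is even, the associated graded of $K^{*}M$ is
$\cH^{*}M\otimes K^{*}$.  By Lemma~\ref{lemShort}, that of $K^{*}Y$ is
$\cH^{*}Y\otimes K^{*}$.  By Lemma~\ref{lemFinite}, we can choose
$m_{1},\dotsc,m_{l}\in K^{*}M$ whose leading terms generate the former
as a module over the latter.  Given $m\in K^{d}M$, we can subtract a
$K^{*}Y$-linear combination of the $m_{i}$ so as to raise its
filtration, and repeat.  The filtrations of the successive coefficients
tend to infinity.  Their sums converge since $K^{*}Y$ is complete in
each degree, and they express $m$ as a combination of the $m_{i}$ since
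$K^{d}M$ is Hausdorff.
\end{proof}

Taking $X=Y$ proves case~(1) of Theorem~\ref{thmFG}, which is all that
Theorem~\ref{thmHH} requires.  Cases~(2) and~(3) follow from
Theorem~\ref{thmGenFG} and the next lemma.

\begin{lem}\label{lemFiber}
Assume~\eqref{eqhyp} with $n=h$.  Let $r=p^{h+1}$ and suppose that $X$
is the fiber of a map $Y=\Omega^{2}S^{2r+1}\to S^{2r-1}$.  Then
$\cH^{*}X$ is a finitely presented $\cH^{*}Y$-module.
\end{lem}

\begin{proof}
Write $H_{*}\Omega S^{2r-1}=\bF_{p}[y_{0}]$.  Then for all $j\geq 0$,
the class $y_{j}$ has the degree of $\zeta_{h+1+j}$ and $x_{j}$ has the
degree of $\tau_{h+1+j}$.  Proposition~\ref{propThom} identifies
$H_{*}X$ with the complex
\[
\bF_{p}[\zeta_{h+1},\zeta_{h+2},\dotsc]\otimes
\Lambda(\tau_{h+1},\tau_{h+2},\dotsc),
\]
in which $\tau_{h+1},\dotsc,\tau_{2h}$ are cycles and $Q$ is otherwise
given by~\eqref{eqQA}.  So $H_{*}X$ has the Poincar\'e series of
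$\bF_{p}[y_{0}]\otimes H_{*}Y$, and $\cH^{*}X$ has that of
\begin{equation}\label{eqseries}
\Lambda(x_{0},\dotsc,x_{h-1})\otimes
\bigotimes_{j\geq 0}\bF_{p}[y_{j}]/(y_{j}^{p^{h}}).
\end{equation}

The first of these facts forces the Serre spectral sequence of the
principal fibration $\Omega S^{2r-1}\to X\to Y$ to collapse.  Hence
$H_{*}X$ is free over $\bF_{p}[y_{0}]$ with quotient $H_{*}Y$.  Dually,
$y_{0}$ acts surjectively on $H^{*}X$ with kernel $H^{*}Y$.  This action
commutes with $Q$ since $Qy_{0}=0$, and it is $H^{*}Y$-linear since
$\Omega S^{2r-1}$ acts on $X$ over $Y$.  Filtering $H^{*}X$ by the
kernels of the powers of $y_{0}$, we get a spectral sequence of
$\cH^{*}Y$-modules
\[
E_{1}=\bigoplus_{k\geq 0}\cH^{*}Y\cdot c_{k}
\quad\Longrightarrow\quad\cH^{*}X,\qquad |c_{k}|=k(2r-2).
\]
The differential $d_{i}$ lowers $k$ by $i$, raises degree by $2p^{h}-1$,
and commutes with the shift $c_{k}\mapsto c_{k-1}$ induced by $y_{0}$.

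Comparing with~\eqref{eqseries}, we see that the lowest degree in which
$E_{\infty}$ is smaller than $E_{1}$ is $p^{h}(2r-2)$.  Let $d_{i}$ be
the first non-zero differential.  Since it commutes with the shift,
there is a non-zero $\lambda\in\cH^{*}Y$ with
$d_{i}c_{k}=\lambda c_{k-i}$ for all $k\geq i$.  Every non-zero
differential starts in filtration at least $i$ and raises degree, so the
lowest degree in which $E_{\infty}$ is smaller than $E_{1}$ is that of
$c_{i}$.  Thus $i=p^{h}$, and $\lambda$ has degree $2rp^{h}-1$.

By Theorem~\ref{thmLoop}(3) and the inequality $2r>p^{h}$, a monomial of
this degree in $H_{*}Y$ has weight $p^{h}$, and the only such monomial
is $x_{h}$.  So $\lambda$ is a unit multiple of $e_{h}$.  By
Lemma~\ref{lemMarg}, multiplication by $e_{h}$ on $\cH^{*}Y$ has kernel
equal to its image.  It follows that $E_{i+1}=E_{\infty}$ consists of
one copy of $\cH^{*}Y/(e_{h})$ for each $k<i$.  Thus $\cH^{*}X$ is a
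finite extension of finitely presented modules.
\end{proof}

\section{Proof of Theorems~\ref{thmHH} and~\ref{thmtmf}}\label{secMain}

It remains to show that $\Gamma$ acts on the Morava $K$-theory of
$\BPn{h}$ in a way that no finitely generated $K^{*}Y$-module allows.
This is the only step that uses $h\geq 2$.

\begin{thm}\label{thmNoPI}
Let $h\geq 2$, let $Z$ be a connective spectrum with the cohomology of
$\BPn{h}$, and let $\Gamma_{0}$ have finite index in $\Gamma$.  Then the
image of $\bF_{p}[\Gamma_{0}]$ in $\End_{\bF_{p}}(K^{0}Z)$ satisfies no
polynomial identity.
\end{thm}

We use two lemmas.  The formula $b\mapsto b\circ g$ defines an action of
all of $G$ on $K_{0}MU$ and hence on $K^{0}MU$.  By
Proposition~\ref{propMU}, $\Gamma$ acts through this action.

\begin{lem}\label{lemFree}
If $w\in K^{0}MU$ is non-zero on the bottom cell, then no non-zero
element of $\bF_{p}[G]$ annihilates $w$.
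\end{lem}

\begin{proof}
Let $a\in\bF_{p}[G]$ be non-zero.  Choose $N$ so that the elements in
the support of $a$ are distinct modulo $t^{N+2}$.  Let $J$ be the finite
$p$-group of series $t+O(t^{2})$ over $\bF$ modulo $t^{N+2}$, under
composition.  The image $\bar a$ of $a$ in $\bF[J]$ is non-zero.

The group $G$ acts on the subring $\bF[b_{1},\dotsc,b_{N}]$ of $K_{0}MU$
through $J$.  This subring is the coordinate ring of an algebraic group
containing $J$, and $J$ acts by translation.  The action is free, so the
trace to the invariants is surjective, and we can choose $c$ in the
subring with $\sum_{g\in J}gc=1$.  The map
\[
\theta\colon K^{0}MU\to\bF[J],\qquad
\theta(w')=\sum_{g\in J}\langle w',gc\rangle\,g
\]
is $G$-equivariant.  The augmentation of $\theta(w)$ is
$\langle w,1\rangle\neq 0$.  Since $\bF[J]$ is a local ring, $\theta(w)$
is a unit, and so $\theta(aw)=\bar a\,\theta(w)\neq 0$.
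\end{proof}

\begin{lem}\label{lemWords}
Let $h\geq 2$ and let $G_{0}$ have finite index in $G$.  For every $d$
there are $g_{1},\dotsc,g_{d}\in G_{0}$ such that
$g_{\pi(1)}\dotsb g_{\pi(d)}\neq g_{1}\dotsb g_{d}$ for all
$\pi\neq\mathrm{id}$ in $\Sigma_{d}$.
\end{lem}

\begin{proof}
For some $N\geq 1$, the subgroup $G_{0}$ contains all $N$-th powers in
$G$.  Using the $p$-adic exponential, we see that it contains a
neighborhood of $1$ in $D$.  For $\pi\neq\mathrm{id}$, consider the
polynomial map of $\bQ_{p}$-vector spaces
\[
D^{d}\to D,\qquad (z_{1},\dotsc,z_{d})\mapsto
z_{\pi(1)}\dotsb z_{\pi(d)}-z_{1}\dotsb z_{d}.
\]
It is not zero: choose two variables that occur in opposite orders in
the two words, substitute non-commuting elements of $D$ for them, and
set the others equal to $1$.  Choose a non-zero coordinate function of
this map for each $\pi$.  Their product is a non-zero polynomial, and it
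cannot vanish on all of $G_{0}^{d}$, which contains a non-empty open
set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNoPI}]
Since $p$-completion does not change $H^{*}Z$ or $K^{*}Z$, we may assume
that $Z$ is $p$-complete.  The Adams spectral sequence for $Z$ has
$E_{2}=\bF_{p}[v_{0},\dotsc,v_{h}]$, so $\pi_{*}Z$ is concentrated in
even degrees.  As $MU$ has only even cells, a map $S^{0}\to Z$ that is
non-zero on $H_{0}$ extends to a map of spectra $\phi\colon MU\to Z$.

By~\eqref{eqQA} and~\eqref{eqhom}, we have
$\cH_{*}Z=\bigotimes_{i}\bF_{p}[\zeta_{i}]/(\zeta_{i}^{p^{h}})$, which is
even.  The generator of $H^{0}Z$ therefore survives in the spectral
sequence of Proposition~\ref{propAHSS} to a class $w\in K^{0}Z$, and
$\phi^{*}w$ is non-zero on the bottom cell of $MU$.

Suppose that the image of $\bF_{p}[\Gamma_{0}]$ satisfies an
identity~\eqref{eqident}.  By Proposition~\ref{propIndex},
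$\rho(\Gamma_{0})$ has finite index in $G$.  Choose
$\gamma_{1},\dotsc,\gamma_{d}\in\Gamma_{0}$ such that the elements
$g_{i}=\rho(\gamma_{i})$ are as in Lemma~\ref{lemWords}.  Then
\[
a=\sum_{\pi}a_{\pi}\,g_{\pi(1)}\dotsb g_{\pi(d)}\in\bF_{p}[G]
\]
is non-zero, since the coefficient of $g_{1}\dotsb g_{d}$ is $1$.  On
the other hand,
\[
a\cdot\phi^{*}w=\phi^{*}\Bigl(\sum_{\pi}a_{\pi}\,
\gamma_{\pi(1)}\dotsb\gamma_{\pi(d)}\,w\Bigr)=0.
\]
This contradicts Lemma~\ref{lemFree}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmHH} and~\ref{thmtmf}]
Suppose that $M$ is a Thom spectrum contradicting one of the theorems,
and put $h=n-1$ in the case of Theorem~\ref{thmHH}.  Then $h\geq 2$ and
$M$ is as in Theorem~\ref{thmFG}, so $K^{*}M$ is finitely generated over
$K^{*}Y$.

When $M$ has the cohomology of $\BPn{h}$, let $Z=M$.  When $M$ has the
cohomology of $\tmf$, let $Z=\Phi\wedge M$, where $\Phi$ is a finite
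complex whose cohomology is $A(2)/\!/E(Q_{0},Q_{1},Q_{2})$ as a module
over the subalgebra $A(2)$ of the Steenrod algebra $A$.  (The complex
$DA(1)$ has this property \cite{Mat}.)  In that case
\[
H^{*}Z\cong H^{*}\Phi\otimes A/\!/A(2)\cong
A\otimes_{A(2)}H^{*}\Phi\cong A/\!/E(Q_{0},Q_{1},Q_{2})
\]
and $K^{*}Z\cong K^{*}\Phi\otimes_{K^{*}}K^{*}M$.  So in all cases $Z$
has the cohomology of $\BPn{h}$, and the map $Z\to Z\wedge Y_{+}$
induced by the Thom diagonal makes $K^{*}Z$ a finitely generated
$K^{*}Y$-module.

By Theorem~\ref{thmTriv}, a subgroup $\Gamma_{0}$ of finite index in
$\Gamma$ acts trivially on $K^{*}Y$.  Its elements are maps of ring
spectra, so they act $K^{*}Y$-linearly on $K^{*}Z$.  By
Proposition~\ref{propPI} and Theorem~\ref{thmPS}, the algebra
$\End_{K^{*}Y}(K^{*}Z)$ satisfies a polynomial identity.  The image of
$\bF_{p}[\Gamma_{0}]$ in $\End_{\bF_{p}}(K^{0}Z)$ is a quotient of a
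subalgebra of it and satisfies the same identity.  This contradicts
Theorem~\ref{thmNoPI}.
\end{proof}

\section{Proofs for Section~\ref{secBack}}\label{secProofs}

We now prove Propositions~\ref{propPI}, \ref{propIndex},
and~\ref{propMU}.  The arguments are standard; the only care needed is
at the prime $2$, where $K$ is not commutative.

\begin{proof}[Proof of Proposition~\ref{propPI}]
The identity is trilinear, so we may take $a$, $b$, and $c$ homogeneous.
For $p$ odd, $K^{*}Y$ is graded commutative.  Then $[a,b]$ is zero
unless $a$ and $b$ both have odd degree, in which case it has even
degree and is central.  For $p=2$, equation~\eqref{eqcomm} gives
$[a,b]=v\,\delta(a)\delta(b)$.  This element is annihilated by $\delta$,
so it is central, again by~\eqref{eqcomm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propIndex}]
Let $\mathcal{K}$ be the set of isomorphism classes of monoids $L$ in
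the homotopy category of $E$-modules whose unit induces an isomorphism
$\pi_{*}E/\fm\cong\pi_{*}L$.  For such an $L$, the unit extends over
each $E/u_{i}$.  The product of these extensions is a unital map of
$E$-modules $K\to L$, which is an equivalence.  So $L$ is isomorphic to
$K$ equipped with some product.  There are only finitely many homotopy
classes of $E$-module maps $K\wedge_{E}K\to K$, because the source is a
finite cell $E$-module and the target has finite homotopy groups.  Hence
$\mathcal{K}$ is finite.

The group $G$ acts on $\mathcal{K}$ by restriction of scalars, and the
stabilizer $G'$ of the class of $K$ has finite index.  For $g\in G'$, an
isomorphism $K\to g^{*}K$ is a ring spectrum automorphism $\gamma$ of
$K$ with $\gamma\iota=\iota g$, where $\iota\colon E\to K$ is the unit.
Since $g$ is strict, it acts trivially on $\pi_{*}E/\fm$, and so
$\gamma\in\Gamma$.  Moreover $\gamma$ and $g$ induce the same
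automorphism of
$K^{0}(\mathbb{C}P^{\infty})=E^{0}(\mathbb{C}P^{\infty})/\fm$.  The
image of $\rho$ therefore contains $G'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMU}]
The rings $K_{0}MU$ and $(K\wedge MU)^{0}(\mathbb{C}P^{\infty})$ are
quotients of the corresponding rings for $E$, so they are commutative.
By the definition of the $b_{i}$, the coordinate coming from $MU$ (moved
to degree zero by the appropriate unit of $\pi_{*}K$) is $b(t)$.  The
automorphism $\gamma\wedge MU$ fixes this coordinate and takes $t$ to
$g(t)$, where $g=\rho(\gamma)^{-1}$.  Hence $(\gamma b)\circ g=b$, which
is the first statement.  The Kronecker pairing satisfies
$\langle\gamma w,\gamma c\rangle=\gamma\langle w,c\rangle
=\langle w,c\rangle$, which gives the second.
\end{proof}

\end{document}
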